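\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Triangle-free planar graphs with few 3-colorings\\ from a single local replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Postle constructed, for infinitely many $n$, triangle-free planar graphs with $n$ vertices
and at most $64^{n^{\log_{9/2}3}}$ 3-colorings. We give a simpler proof, with $24$ in place of $64$.
It rests on one observation: a copy of $K_{2,m}$ attached at two vertices can be traded for three copies of half the size,
while the number of 3-colorings grows by at most a constant factor.
\end{abstract}

How few 3-colorings can a triangle-free planar graph with $n$ vertices have? Gr\"otzsch's theorem provides one, and
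Asadi, Dvo\v{r}\'ak, Postle, and Thomas~\cite{adpt}, strengthening a bound of Thomassen~\cite{many}, showed that there are always
at least $2^{\sqrt{n/212}}$. An exponential lower bound was conjectured in~\cite{many}, but Thomassen~\cite{counter}
later found counterexamples, with no more than $2^{15n/\log_2 n}$ colorings.
Dvo\v{r}\'ak and Postle~\cite{dp} brought this number down to $64^{n^{\log_{9/2}3}}$.
This note gives a simpler proof of their theorem, which also yields a smaller base.

\begin{theorem}\label{thm-main}
There are infinitely many $n$ such that some triangle-free planar graph on $n$ vertices has at most
$24^{n^{\log_{9/2}3}}<64^{n^{0.731}}$ proper 3-colorings.
\end{theorem}

The graphs of~\cite{dp} consist of a recursively defined skeleton with long paths inserted at its leaves.
The proof there follows a coloring down the recursion to bound the number of paths that can be colored in many ways,
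separately counts the vertices and the colorings of the skeleton, and then balances two parameters.
We replace these steps by one inequality, which compares the total number of colorings before and after a local operation.
No information about individual colorings is passed from one level to the next, and the theorem follows by applying the operation repeatedly to $K_{2,3^\ell}$.

The operation is assembled from known parts. Its core is the seven-vertex graph $P(u,v,5)$ of~\cite{dp}, which is the source of the exponent.
The use of many clones of a vertex of degree two is due to Dvo\v{r}\'ak and Sereni~\cite{ds}, and so is the use of
a 4-cycle or a pendant edge to pass between equality and inequality of colors; the same forcing occurs in the graphs of Thomas and Walls~\cite{tw}.
Our contribution is to arrange these parts so that the operation turns clones into clones, and to count by comparison.
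The proof uses no earlier result.

\section{The construction}

All colorings are proper 3-colorings, and $N(G)$ is the number of colorings of a graph $G$.
A \emph{bundle} with \emph{ends} $x$ and $y$ is a non-empty set of vertices of degree two, each adjacent to $x$ and $y$.
Once its ends are colored, a bundle of size $m$ can be colored in exactly $2^m$ ways if the ends have the same color,
and in exactly one way otherwise.

To \emph{split} a bundle $B$ of size $m$ with ends $x$ and $y$, delete $B$ and add the following (see Figure~\ref{fig-split}):
\begin{itemize}
\item six new vertices $a,b,c,d,e,f$, the 4-cycles $xayb$ and $bdce$, and the edges $ac$ and $ef$;
\item three new bundles of size $\lceil m/2\rceil$, with ends $\{e,a\}$, $\{a,d\}$, and $\{d,f\}$.
\end{itemize}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.85,
  v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=16pt},
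  bundle/.style={line width=6pt,gray!55}]
\node[v] (x0) at (-9.2,0) {$x$};
\node[v] (y0) at (-6.6,0) {$y$};
\draw[bundle] (x0)--(y0);
\node at (-7.9,0.55) {$B$};
\draw[->,thick] (-5.8,0)--(-4.8,0);
\node[v] (x) at (-4,0) {$x$};
\node[v] (y) at (4,0) {$y$};
\node[v] (a) at (0,2.6) {$a$};
\node[v] (b) at (0,-2) {$b$};
\node[v] (c) at (0,1.2) {$c$};
\node[v] (d) at (-2.1,0) {$d$};
\node[v] (e) at (2.1,0) {$e$};
\node[v] (f) at (0.4,0) {$f$};
\draw (x)--(a)--(y)--(b)--(x);
\draw (b)--(d)--(c)--(e)--(b);
\draw (a)--(c);
\draw (e)--(f);
\draw[bundle] (e)--(a);
\draw[bundle] (a)--(d);
\draw[bundle] (d)--(f);
\end{tikzpicture}
\end{center}
\caption{Splitting a bundle. Thin lines are edges and thick gray lines are bundles.\label{fig-split}}
\end{figure}

\begin{lemma}\label{lemma-split}
If $G'$ is obtained from a triangle-free planar graph $G$ by splitting a bundle $B$, then $G'$ is triangle-free and planar, and $N(G')\le 128\,N(G)$.
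\end{lemma}
\begin{proof}
Figure~\ref{fig-split} shows the new part drawn with $x$ and $y$ on its outer face, so it can be drawn in place of a path $xzy$ with $z\in B$.
Hence $G'$ is planar. Since $G$ is triangle-free, $x$ and $y$ are non-adjacent. Thus, if we add $a,\ldots,f$ in alphabetical order and then the bundles,
each vertex is joined either to one earlier vertex or to two non-adjacent ones, and no triangle arises.

Fix a coloring $\psi$ of $G-B$. Each of $a,\ldots,f$ has an earlier neighbor, so $\psi$ extends to these six vertices in at most $2^6$ ways.
Consider any such extension, again denoted by $\psi$.
\begin{itemize}
\item If $\psi(x)=\psi(y)$, then $B$ can be colored in $2^m$ ways, where $m=|B|$.
Since $ef$ is an edge, the vertices $e,a,d,f$ do not all have the same color. So some new bundle has ends of different colors,
and the three new bundles can be colored in at most $2^{2\lceil m/2\rceil}\le 2\cdot 2^m$ ways.
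\item If $\psi(x)\neq\psi(y)$, then $B$ can be colored in one way. The cycle $xayb$ gives $\psi(b)=\psi(a)\neq\psi(c)$, and then the cycle $bdce$
gives $\psi(d)=\psi(e)$. Therefore
$$\psi(a)=\psi(b)\neq\psi(d)=\psi(e)\neq\psi(f).$$
So every new bundle has ends of different colors, and the three new bundles can also be colored in just one way.
\end{itemize}
Consequently, each coloring of $G-B$ has at most $2^6\cdot 2=128$ times as many extensions to $G'$ as to $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\ell\ge1$. Start with $K_{2,3^\ell}$, which consists of a bundle of size $3^\ell$ and its ends, and so has at most $9\cdot2^{3^\ell}$ colorings.
Split this bundle, then split each of the three new bundles, and continue for $\ell$ rounds in total.
No end of any of these bundles lies in another one, so a split leaves the other bundles intact.

The final graph $G$ contains $3^\ell$ disjoint bundles of size at least $3^\ell/2^\ell$, and thus it has $n\ge(9/2)^\ell$ vertices.
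We made $1+3+\dots+3^{\ell-1}=(3^\ell-1)/2$ splits. By Lemma~\ref{lemma-split}, $G$ is triangle-free and planar, and since $128<12^2$,
$$N(G)\le 9\cdot 2^{3^\ell}\cdot 12^{3^\ell-1}<24^{3^\ell}\le 24^{n^{\log_{9/2}3}}.$$
As $\ell$ is arbitrary and $\log_{9/2}3=0.7304\ldots$, the theorem follows.
\end{proof}

\begin{thebibliography}{9}
\bibitem{adpt}
{\sc A.~Asadi, Z.~Dvo\v{r}\'ak, L.~Postle, and R.~Thomas},
{\em Sub-exponentially many 3-colorings of triangle-free planar graphs},
J. Combin. Theory Ser. B, 103 (2013), pp.~706--712.

\bibitem{dp}
{\sc Z.~Dvo\v{r}\'ak and L.~Postle},
{\em Triangle-free planar graphs with at most $64^{n^{0.731}}$ 3-colorings},
arXiv:2108.12669 (2021).

\bibitem{ds}
{\sc Z.~Dvo\v{r}\'ak and J.-S. Sereni},
{\em Do triangle-free planar graphs have exponentially many 3-colorings?},
Electron. J. Combin., 24 (2017), \#P3.47.

\bibitem{tw}
{\sc R.~Thomas and B.~Walls},
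{\em Three-coloring Klein bottle graphs of girth five},
J. Combin. Theory Ser. B, 92 (2004), pp.~115--135.

\bibitem{many}
{\sc C.~Thomassen},
{\em Many 3-colorings of triangle-free planar graphs},
J. Combin. Theory Ser. B, 97 (2007), pp.~334--349.

\bibitem{counter}
{\sc C.~Thomassen},
{\em Exponentially many 3-colorings of planar triangle-free graphs with no short separating cycles},
J. Combin. Theory Ser. B, 158 (2023).
\end{thebibliography}
\end{document}
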